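\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb,enumerate,hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\M}{\mathbb M}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\numberwithin{equation}{section}

\title{Boundedness of the twisting group of\\ curves with split Jacobian}
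\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $E$ be an elliptic curve over $\Q$. We prove that the curves over $\Qbar$ of genus at least~$2$ whose Jacobian is isogenous to a power of $E$ have automorphism groups of bounded order. The bound is independent of the genus, of the field of definition and of the degree of the isogeny. The same holds for curves whose Jacobian is a quotient of a power of a fixed abelian variety that is supersingular in two residue characteristics, for instance any abelian variety with complex multiplication. So the twisting groups of these curves fall into finitely many isomorphism classes, and only finitely many of the curves are quasiplatonic. The proof rests on a description of their stable reduction. For $E$ without complex multiplication, this description also gives a finiteness theorem of Shafarevich type in which the genus is not fixed.
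\end{abstract}

\section{Introduction}

Let $C$ be a curve of genus $g\geq 2$ over a number field $k$. Let $\Aut(C)$ be its group of geometric automorphisms and $K/k$ their field of definition. Fit\'e and Lario \cite{FL13} introduced the \emph{twisting group}
$$
G_C=\Aut(C)\rtimes\Gal(K/k)\,,
$$
and used a representation of it to compare the $L$-function of $C$ with those of its twists. Their most precise results concern curves whose Jacobian $J(C)$ is isogenous to a power $E^g$ of an elliptic curve. The purpose of this article is to find out how large $G_C$ can be for such a curve.

The question is tied to a problem of Ekedahl and Serre \cite{ES93}, who asked whether the curves with Jacobian isogenous to a product of elliptic curves have bounded genus. That problem is open, even for the powers of a single $E$. The known examples of large genus come from group actions and from modular curves; see \cite{Auf26} for the present record. For the automorphism group of a curve with $J(C)$ geometrically isogenous to $E^g$, we know of no earlier general bound other than Hurwitz's
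\begin{equation}\label{hurwitz}
|\Aut(C)|\leq 84(g-1)\,.
\end{equation}
We will replace the right-hand side of (\ref{hurwitz}) by a constant.

We use the following notation. Curves are smooth, projective and geometrically connected unless they are called stable. The absolute Galois group of a field $F$ is $G_F$, and $\Q_{p^2}$ is the unramified quadratic extension of $\Q_p$. For an abelian variety $A$, we write $T_\ell(A)$ for its Tate module and $V_\ell(A)$ for $\Q_\ell\otimes T_\ell(A)$. If $A$ is defined over an algebraically closed field, a curve $C$ over that field is \emph{of type $A$} if it has genus at least $2$ and $J(C)$ is a quotient of a power of $A$. For an elliptic curve $A=E$, this means that $J(C)$ is isogenous to $E^g$.

\subsection{Bounding the twisting group}

Our principal result is the following.

\begin{teo}\label{main}
Let $A$ be an abelian variety over $\Qbar$ with good supersingular reduction at two places of different residue characteristics. There is a constant $B(A)$ such that
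$$
|\Aut(C)|\leq B(A)
$$
for every curve $C/\Qbar$ of type $A$. The hypothesis holds in each of these cases:
\begin{enumerate}[i)]
\item $A$ is an elliptic curve whose $j$-invariant has a real conjugate, for example any elliptic curve over $\Q$;
\item $A$ has complex multiplication (CM).
\end{enumerate}
\end{teo}

It is proved in Section~\ref{local}. There we show that, at a supersingular place of $A$ above $p$, every curve of type $A$ reduces to a tree of curves over one and the same finite field, with components of bounded genus and bounded valence (Proposition~\ref{tree}). This forces $\Aut(C)$ to have a normal $p$-subgroup of bounded index (Theorem~\ref{localaut}). Two values of $p$ then bound its order.

The starting point is a theorem of Kisin, Lam, Shankar and Srinivasan \cite[Theorem 1.4]{KLSS}: the isogeny class of an abelian variety with good supersingular reduction has only finitely many reductions. Proposition~\ref{sen} is a form of their result, and the use of Sen's theorem in its proof is their idea. What matters to us is that a single finite field serves for all the powers of $A$ at once.

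\subsection{Applications}

In Section~\ref{split} we make the constant explicit when the Jacobian is completely split. The elliptic factors are then allowed to vary in an infinite set.

\begin{teo}\label{explicit}
Let $C/\Qbar$ be a curve of genus $g\geq 2$ whose Jacobian is isogenous over $\Qbar$ to $E_1\times\dots\times E_g$, for elliptic curves $E_i/\Q$.
\begin{enumerate}[i)]
\item If all the $E_i$ have good reduction and trace of Frobenius zero at two primes $p\neq p'$, then $|\Aut(C)|\leq 4(pp')^8$.
\item If all the $E_i$ have good reduction and trace of Frobenius zero at $2$, then the odd part of $|\Aut(C)|$ divides $15$ or $27$. In particular, $C$ is not a Hurwitz curve.
\end{enumerate}
\end{teo}

In Section~\ref{genus} we turn to the genus. Kukulies \cite{Kuk10}, over function fields, and Chen, Lu and Zuo \cite{CLZ}, over number fields, bound the genus of $C$ when the isogeny between $J(C)$ and $E^g$ is defined over the base field. They use Sato--Tate equidistribution to produce many singular fibres, and compare these with the height of $J(C)$. Park \cite{Par17} uses supersingular primes in place of equidistribution. If the isogeny is only geometric and $E$ has no CM, then
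\begin{equation}\label{tensor}
V_\ell(J(C))\simeq V_\ell(E)\otimes\varrho\,,
\end{equation}
where $\varrho$ is the $g$-dimensional Artin representation afforded by $\Q\otimes\Hom_{\Qbar}(E,J(C))$. The traces of Frobenius of $E$ then no longer control the number of points of $C$. We keep the comparison with the height, but draw the singular fibres from Section~\ref{local}, where $\varrho$ plays no role.

\begin{teo}\label{shaf}
Let $E$ be an elliptic curve without CM, defined over $k_0=\Q(j(E))$, with infinitely many supersingular primes. Let $d\geq1$ and let $S$ be a finite set of rational primes. Let $C$ be a curve of genus $g\geq 2$ over an extension $k/k_0$ of degree at most $d$, with $J(C)$ isogenous to $E^g$ over $\Qbar$. Then $g$ is bounded in terms of $E$, $d$ and $S$ in each of these cases:
\begin{enumerate}[i)]
\item $J(C)$ has good reduction at the primes not above $S$;
\item the image of $\varrho$ is solvable.
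\end{enumerate}
For fixed $k$, case i) contains only finitely many $k$-isomorphism classes of curves, all genera taken together.
\end{teo}

These results do not settle the problem of Ekedahl and Serre, even for the powers of one elliptic curve. They leave open the existence of curves of type $E$ with large genus and few automorphisms.

\section{The twisting group at a supersingular place}\label{local}

Let $q$ be a power of $p$. By a \emph{$q$-Frobenius} we mean an element $\sigma\in G_{\Q_p}$ that induces $x\mapsto x^q$ on $\overline\F_p$. Let $F_\sigma\subseteq\Qbar_p$ be its fixed field. The group $G_{F_\sigma}$ is topologically generated by $\sigma$, so it maps isomorphically onto $G_{\F_q}\simeq\widehat\Z$. Thus $F_\sigma$ has residue field $\F_q$, and $\Qbar_p$ is the compositum of $F_\sigma$ and the maximal unramified extension of $\Q_p$. In particular, given a finite extension $F_1/\Q_p$, every sufficiently large finite subextension $F_0$ of $F_\sigma/\Q_p$ has residue field $\F_q$ and makes $F_0F_1/F_0$ unramified.

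\begin{defi}
An abelian variety $A/\Qbar_p$ is \emph{$q$-homothetic} if, for some $q$-Frobenius $\sigma$, it has a model over $F_\sigma$ such that $\sigma$ acts on $T_\ell(A)$ as a scalar for every prime $\ell$, including $\ell=p$.
\end{defi}

\begin{prop}[cf.\ \cite{KLSS}]\label{sen}
If $A/\Qbar_p$ has good supersingular reduction, then it is $q$-homothetic for some $q$.
\end{prop}

\begin{proof}
Choose a model with good reduction over a finite extension $F/\Q_p$, of residue degree $f$, such that the Frobenius endomorphism of the special fibre is an integer. Then $G_F$ acts by scalars on $T_\ell(A)$ for $\ell\neq p$. Moreover, $W=\End(V_p(A))$ is crystalline, and $\varphi^f=1$ on $D_{\rm cris}(W)$.

Let $\Gamma$ and $I$ be the images in $\GL(W)$ of $G_F$ and of its inertia subgroup. Let $\mathbf G$ and $\mathbf H$ be their Zariski closures, so that $\mathbf H$ is normal in $\mathbf G$. Take a faithful representation $U$ of $\mathbf G/\mathbf H$. Since $W$ is self-dual, $U$ is a subquotient of a sum of tensor powers of $W$. Hence $\varphi^f=1$ on $D_{\rm cris}(U)$. But $U$ is unramified, and for an unramified representation $\varphi^f$ becomes the geometric Frobenius after extension of scalars. So $G_F$ acts trivially on $U$, and $\mathbf G=\mathbf H$.

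By Sen's theorem \cite{Sen73}, the image of inertia in a Hodge--Tate representation is open in the $\Q_p$-points of its Zariski closure. Therefore $I$ is open in $\Gamma$. After replacing $F$ by a finite unramified extension, with residue field $\F_q$ say, we have $I=\Gamma$. We may then multiply a $q$-Frobenius in $G_F$ by an element of inertia so that it acts trivially on $W$, that is, as a scalar on $V_p(A)$.
\end{proof}

We need the precise form of Torelli's theorem \cite{Ser01}. It says that if a principally polarized abelian variety $X$ over a perfect field $F$ becomes the polarized Jacobian of a curve $C$ over $\overline F$, then $C$ has a model over $F$ whose Jacobian is the twist of $X$ by a character $G_F\rightarrow\{\pm1\}$.

\begin{lema}\label{descent}
Let $X$ be an abelian variety over a field $F$ of characteristic zero, and suppose that $G_F$ acts on $V_\ell(X)$ by scalars for some $\ell$. Let $C/\overline F$ be a curve of genus at least $2$ with $J(C)\simeq X_{\overline F}$ as unpolarized abelian varieties. Then $C$ has a model over $F$ whose Jacobian is the twist of $X$ by a character $G_F\rightarrow\{\pm1\}$.
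\end{lema}

\begin{proof}
An element $\tau\in G_F$ acts by scalars on $V_\ell(X)$ and on $V_\ell(X^\vee)$. So it acts as a scalar on the lattice $\Hom_{\overline F}(X,X^\vee)$, and this scalar must be $\pm1$. It is $1$, because $\tau$ takes polarizations to polarizations. Hence the principal polarization coming from $C$ is defined over $F$, and Torelli's theorem applies.
\end{proof}

\begin{prop}\label{tree}
Let $A/\Qbar_p$ be $q$-homothetic, and let $C/\Qbar_p$ be a curve of type $A$. Then $q$ is a square, and the stable reduction of $C$ has a model $Y$ over $\F_q$ with the following properties.
\begin{enumerate}[i)]
\item The dual graph of $Y$ is a tree. All the geometric components and all the nodes of $Y$ are defined over $\F_q$.
\item Frobenius acts on the Jacobian of every component as the same integer $\lambda=\pm\sqrt q$.
\item Every component has genus at most $(q-\sqrt q)/2$ and contains at most $q^{3/2}+1$ nodes.
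\end{enumerate}
\end{prop}

\begin{proof}
Fix $\sigma$ and a model of $A$ as in the definition. Write $J(C)=A^n/N$, with $N$ a closed subgroup of $A^n$. The element $\sigma$ sends every torsion point of $A^n$ to a multiple of itself, and the torsion points of $N$ are Zariski dense in $N$. Hence $N$ is defined over $F_\sigma$, and $\sigma$ acts by scalars on the Tate modules of $A^n/N$. Fix $\ell\neq p$. By Lemma~\ref{descent}, $C$ has a model over $F_\sigma$ such that $\sigma$ acts on $V_\ell(J(C))$ as a scalar $\lambda$. The Weil pairing gives $\lambda^2=q$.

This model descends to a finite subextension $F_0$ of $F_\sigma/\Q_p$. Having stable reduction is insensitive to unramified extensions. So, by the remarks opening this section, we may assume that $F_0$ has residue field $\F_q$ and that $C$ has stable reduction over $F_0$. Let $Y$ be the special fibre.

The space $V_\ell(\Pic^0Y)$ is the subspace of inertia invariants of $V_\ell(J(C))$, so Frobenius acts on it as $\lambda$. On the toric part, the eigenvalues of Frobenius are $q$ times roots of unity. The toric part is therefore zero, which means that the dual graph is a tree and the components are smooth. The trace $2g\lambda$ of Frobenius is an integer. Hence $\lambda$ is rational and $q$ is a square.

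Frobenius permutes the summands in the decomposition
$$
V_\ell(\Pic^0Y)=\bigoplus_Z V_\ell(J(Z))\,,
$$
where $Z$ runs over the geometric components. Being a scalar, it fixes every component of positive genus. By stability, the leaves of the tree have positive genus, and an automorphism of a finite tree that fixes the leaves is trivial. This proves $i)$ and $ii)$.

For $iii)$ we follow Ihara's argument \cite{Iha81}. A component $Z$ of genus $\gamma$ satisfies
$$
0\leq |Z(\F_q)|=q+1-2\gamma\lambda\leq |Z(\F_{q^2})|=q^2+1-2\gamma q\,.
$$
If $\lambda=-\sqrt q$, the second inequality gives $2\gamma\leq q-\sqrt q$. If $\lambda=\sqrt q$, the first gives $2\gamma\leq \sqrt q+1/\sqrt q$, and so $2\gamma\leq\sqrt q\leq q-\sqrt q$. In both cases $|Z(\F_q)|\leq q^{3/2}+1$. This bounds the number of nodes on $Z$, since they are rational.
\end{proof}

By the uniqueness of the stable model \cite{DM69}, the group $\Aut(C)$ acts on $Y_{\overline\F_p}$. A large tree of curves can have a huge automorphism group. The next lemma, which is the usual linearization of a tame action, shows that few of these automorphisms of order prime to $p$ can come from $C$.

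\begin{lema}\label{tame}
Let $Z$ be a component of the stable reduction of a curve $C/\Qbar_p$ of genus at least~$2$. The elements of $\Aut(C)$ that restrict to the identity on $Z$ form a $p$-group.
\end{lema}

\begin{proof}
Let $\alpha$ be such an element, of order $m$ prime to $p$. We must show that $\alpha=1$. Work over a complete discrete valuation ring $R$, with residue field $\overline\F_p$, over which the stable model and $\alpha$ are defined. Choose a closed point of $Z$ that is not a node. Then $\alpha$ acts $R$-linearly on the completed local ring $R[[t]]$ at this point, and trivially modulo the maximal ideal of $R$. The element
$$
t'=\frac1m\sum_{i=0}^{m-1}\alpha^i(t)
$$
is invariant and congruent to $t$ modulo that ideal. So $R[[t]]=R[[t']]$, and $\alpha$ acts trivially on this ring. Hence it acts trivially on the function field of $C$.
\end{proof}

We will use Stichtenoth's bound \cite{Sti73}. A curve of genus $\gamma\geq2$ over $\overline\F_p$ has at most $16\gamma^4$ automorphisms, unless it is a Hermitian curve $y^r+y=x^{r+1}$ with $r$ a power of $p$. The latter has genus $r(r-1)/2$ and $r^3(r^3+1)(r^2-1)$ automorphisms.

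\begin{teo}\label{localaut}
Let $A/\Qbar_p$ be $q$-homothetic, and let $C/\Qbar_p$ be a curve of type $A$. Then $\Aut(C)$ has a normal $p$-subgroup of index at most $2q^4$.
\end{teo}

\begin{proof}
Let $Y$ be as in Proposition~\ref{tree}. The group $\Aut(C)$ preserves the centre of the dual tree, which is a vertex or an edge. So a subgroup $H$ of index at most $2$ preserves a component $Z$. Let $\gamma$ be the genus of $Z$, let $\Sigma\subseteq Z(\F_q)$ be the set of nodes on $Z$, and let $\overline H$ be the image of $H$ in $\Aut(Z)$. Then $\overline H$ preserves $\Sigma$. We claim that $|\overline H|\leq q^4$.

If $\gamma=0$, then $|\Sigma|\geq3$. An element of $\overline H$ takes three rational points to rational points, so $\overline H\subseteq\PGL_2(\F_q)$ and $|\overline H|<q^3$.

If $\gamma=1$, then $\Sigma$ is not empty, and the stabilizer of a point has order at most $24$. Hence $|\overline H|\leq24(\sqrt q+1)^2\leq q^4$, because $q\geq4$.

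If $\gamma\geq2$ and $Z$ is not Hermitian, then $|\overline H|\leq (2\gamma)^4<q^4$ by Proposition~\ref{tree}. If $Z$ is Hermitian, the same proposition gives $r\leq\sqrt q$, and $|\overline H|<r^8\leq q^4$. This proves the claim.

By Lemma~\ref{tame}, the kernel of $H\rightarrow\overline H$ is a $p$-group. So the largest normal $p$-subgroup of $H$ has index at most $q^4$ in $H$. It is characteristic in $H$, and therefore normal in $\Aut(C)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let the two places be given by embeddings of $\Qbar$ into $\Qbar_p$ and $\Qbar_{p'}$. These base changes do not alter $\Aut(C)$. By Proposition~\ref{sen}, they make $A$ respectively $q$-homothetic and $q'$-homothetic, where $q$ and $q'$ do not depend on $C$. By Theorem~\ref{localaut}, $\Aut(C)$ has a $p$-subgroup of index at most $2q^4$ and a $p'$-subgroup of index at most $2q'^4$. These subgroups meet trivially, so
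\begin{equation}\label{twoprimes}
|\Aut(C)|\leq 4(qq')^4\,.
\end{equation}

In case $i)$, $A$ has infinitely many supersingular primes by a theorem of Elkies \cite{Elk89}. In case $ii)$, choose a Galois CM field containing the CM fields of the simple factors of $A$. By Chebotarev's theorem, infinitely many primes $p$ have complex conjugation as their Frobenius in this field. The variety $A/\Qbar$ has good reduction everywhere, and by the Shimura--Taniyama formula all its slopes above such a $p$ equal $1/2$.
\end{proof}

Recall that $C$ is \emph{quasiplatonic} if $C\rightarrow C/\Aut(C)$ is a cover of the projective line with three branch points. Hurwitz curves and Fermat curves are examples.

\begin{coro}\label{consequences}
Let $A$ be as in Theorem~\ref{main}, and put $B=B(A)$.
\begin{enumerate}[i)]
\item If a curve $C$ over a number field $k$ is of type $A$ over $\Qbar$, then $|G_C|\leq B\cdot B!$. Every twist of $C$ becomes isomorphic to $C$ over an extension of $k$ of at most this degree.
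\item If a curve of type $A$ is a Galois cover of a curve of genus $g_0$ with $b$ branch points, then its genus satisfies $2g-2\leq B\cdot(2g_0-2+b)$.
\item Only finitely many curves of type $A$ are quasiplatonic.
\item The curves of type $A$ with good reduction at a given supersingular place of $A$ have bounded genus.
\end{enumerate}
\end{coro}

\begin{proof}
The group $\Gal(K/k)$ acts faithfully on $\Aut(C)$, which bounds $|G_C|$. By \cite[Lemma 2.1]{FL13}, the Galois group of the field of definition of the isomorphisms between $C$ and a twist embeds in $G_C$. This proves $i)$. Part $ii)$ is the Riemann--Hurwitz formula. Part $iii)$ holds because the line has finitely many covers of bounded degree that are unramified outside three given points. In $iv)$ the stable reduction has a single component, and Proposition~\ref{tree} applies.
\end{proof}

\section{The completely split Jacobian case}\label{split}

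The proof of Proposition~\ref{sen} gives no control on $q$. For products of elliptic curves, Lubin--Tate theory provides the least possible value. Call an elliptic curve over $\Q_{p^2}$ \emph{standard} if it has good reduction and the Frobenius endomorphism of its reduction over $\F_{p^2}$ is $[-p]$.

\begin{prop}\label{lubintate}
Every product of standard elliptic curves is $p^2$-homothetic.
\end{prop}

\begin{proof}
Let $E$ be standard. Its formal group has the endomorphism $[-p](t)=-pt+\cdots$, which is congruent to $t^{p^2}$ modulo $p$. It is therefore a Lubin--Tate group of $\Q_{p^2}$ for the uniformizer $-p$. By \cite{LT65}, its torsion points generate a totally ramified extension $F_\infty/\Q_{p^2}$ that depends only on the uniformizer, and not on $E$. Since $E$ has supersingular reduction, these are all the $p$-power torsion points of $E$.

Choose a $p^2$-Frobenius $\sigma$ that fixes $F_\infty$. For every standard $E$, it acts as $1$ on $T_p(E)$ and as $-p$ on $T_\ell(E)$ for $\ell\neq p$. These scalars do not depend on $E$, so $\sigma$ also acts by scalars on the Tate modules of a product.
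\end{proof}

\begin{proof}[Proof of Theorem~\ref{explicit}]
An elliptic curve over $\Q$ with good reduction and trace of Frobenius zero at $p$ is standard over $\Q_{p^2}$. So $i)$ is (\ref{twoprimes}) with $q=p^2$ and $q'=p'^2$.

For $ii)$, take $q=4$ in the proof of Theorem~\ref{localaut}. The orders of $\Aut(C)$ and $\overline H$ have the same odd part, and $\gamma\leq1$. If $\gamma=0$, then $|\overline H|$ divides $|\PGL_2(\F_4)|=60$. If $\gamma=1$, choose an origin $O\in\Sigma$. As $\lambda=\pm2$, we have
$$
\Sigma\subseteq Z(\F_4)=\ker(\lambda-1)\subseteq Z[3]\,.
$$
Hence $\overline H\subseteq Z[3]\rtimes\Aut(Z,O)$, a group of order dividing $9\cdot24$. Finally, the automorphism group of a Hurwitz curve has order divisible by $7$.
\end{proof}

\begin{rem}
The Fermat sextic has genus $10$ and $216$ automorphisms. Its Jacobian is geometrically isogenous to the tenth power of $y^2+y=x^3$ (see \cite{Bea14}), which has trace of Frobenius zero at $2$ and at $5$. So the value $27$ in Theorem~\ref{explicit} is attained. Since the sextic has good reduction at $5$, it also attains the genus bound of Proposition~\ref{tree} for $q=25$.
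\end{rem}

\section{The case of an elliptic curve without CM}\label{genus}

In this section $E$, $k_0$ and $d$ are as in Theorem~\ref{shaf}, and $h$ is the stable Faltings height. We will bound $h(J(C))$ from above by a fixed multiple of $g\log g$. We will then show that each suitable supersingular prime contributes at least a fixed multiple of $g\log g$ to it.

Call a prime $p$ \emph{admissible} if some embedding $k_0\rightarrow\Q_{p^2}$ takes $j=j(E)$ to the $j$-invariant of a standard elliptic curve. For each such $p$ we fix one such embedding, and write $\mathfrak p$ for the prime of $k_0$ that it defines.

\begin{lema}\label{admissible}
There are infinitely many admissible primes.
\end{lema}

\begin{proof}
Let $\mathfrak p$ be a supersingular prime of $E$, lying above $p$. Discarding finitely many $\mathfrak p$, we may assume that $6j(j-1728)$ is a unit at $\mathfrak p$, and that the minimal polynomial of $j$ is $p$-integral and separable modulo $p$. Then the completion of $k_0$ at $\mathfrak p$ is unramified over $\Q_p$, with residue field generated by the reduction of $j$. Supersingular invariants lie in $\F_{p^2}$, so this completion embeds in $\Q_{p^2}$.

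Every supersingular elliptic curve has a model over $\F_{p^2}$ with Frobenius $[-p]$, and the reduction of $E$ has no automorphisms other than $\pm1$. Hence $E$ or its unramified quadratic twist over $\Q_{p^2}$ is standard.
\end{proof}

\subsection{An upper bound for the height}

Choose a basis of $\widehat T(E)=\prod_\ell T_\ell(E)$, and let $e_{12},e_{21}\in\M_2(\widehat\Z)$ be the off-diagonal matrix units. By Serre's theorem \cite{Ser72}, the image of $G_{k_0}$ in $\GL_2(\widehat\Z)$ is open. A subgroup of index at most $d$ contains all $d!$-th powers. So there is an integer $n=n(E,d)\geq1$ such that the image of $G_k$ contains $1+ne_{12}$ and $1+ne_{21}$ whenever $[k:k_0]\leq d$. Write $k(\mathbb PE[p])$ for the field cut out by the action of $G_k$ on the lines of $E[p]$.

\begin{prop}\label{upper}
Suppose that $[k:k_0]\leq d$. Let $J/k$ be an abelian variety that is isogenous to $E^g$ over $\Qbar$, and let $M/k$ be the field of definition of $\Hom_{\Qbar}(E,J)$. There is an isogeny $\psi\colon J_{\Qbar}\rightarrow E^g_{\Qbar}$ such that:
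\begin{enumerate}[i)]
\item $\deg\psi\leq(2ng^2)^{8g}$;
\item if a prime $p\nmid 6n$ divides $\deg\psi$, then $k(\mathbb PE[p])\subseteq M$.
\end{enumerate}
In particular, $h(J)\leq g\,h(E)+4g\log(2ng^2)$.
\end{prop}

\begin{proof}
Let $W=\Q\otimes\Hom_{\Qbar}(E,J)$, which has dimension $g$. Evaluation identifies $\Lambda=\widehat T(J)$ with a $G_k$-stable $\widehat\Z$-lattice in $\widehat T(E)\otimes_\Z W$. Let $\M_2(\widehat\Z)$ act on the first factor, and put
$$
\Lambda'=\M_2(\widehat\Z)\Lambda=\Lambda+e_{12}\Lambda+e_{21}\Lambda+e_{12}e_{21}\Lambda\,.
$$
Being stable under $\M_2(\widehat\Z)$, this lattice is $\widehat T(E)\otimes W_0$ for some lattice $W_0\subseteq W$. A basis of $W_0$ defines a quasi-isogeny $E^g\rightarrow J$. Its inverse is an isogeny $\psi$ of degree $[\Lambda':\Lambda]$.

For an endomorphism $x$ of $\Q\otimes\Lambda$, set $\|x\|=[\Lambda+x\Lambda:\Lambda]$. From $xy\Lambda\subseteq x(\Lambda+y\Lambda)$ one gets $\|xy\|\leq\|x\|\,\|y\|$. Hence
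\begin{equation}\label{degree}
\deg\psi\leq\|e_{12}\|^2\,\|e_{21}\|^2\,.
\end{equation}

Put $x=ne_{12}$, and choose $\tau\in G_k$ acting on $\widehat T(E)$ as $1+x$. It acts on $W$ by an automorphism $s$ of finite order. Fix a prime $\ell$, and let $m$ be the prime-to-$\ell$ part of this order. For $i\geq0$ define
$$
W_i=\ker(s^{m\ell^i}-1)\,,\qquad \Lambda_i=T_\ell(J)\cap\bigl(V_\ell(E)\otimes W_i\bigr)\,.
$$
The $\Lambda_i$ form an exhaustive increasing filtration of $T_\ell(J)$ by direct summands. Since $x^2=0$, the operator $\tau^{m\ell^i}-1$ agrees with $m\ell^ix$ on $\Lambda_i$. Therefore $\ell^ix\Lambda_i\subseteq T_\ell(J)$. Using a basis adapted to the filtration, we see that the $\ell$-adic valuation of $\|x\|$ is at most
$$
\sum_{i\geq1}2i\dim(W_i/W_{i-1})\,.
$$
Now $\dim(W_i/W_{i-1})$ counts the eigenvalues of $s$ whose order has $\ell$-adic valuation $i$. Taking all $\ell$ together, we obtain
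$$
\|x\|\leq\prod_\zeta\ord(\zeta)^2\,,
$$
where $\zeta$ runs over the $g$ eigenvalues of $s$, with multiplicity. Each $\zeta$ is a root of unity of degree at most $g$ over $\Q$, so its order is at most $2g^2$. It follows that $\|e_{12}\|\leq n^{2g}\|x\|\leq(2ng^2)^{2g}$. The same bound holds for $e_{21}$, and (\ref{degree}) gives $i)$.

Let $p\nmid6n$, and suppose that $G_M$ does not act by scalars on $E[p]$. The image of $G_k$ in $\GL_2(\Z_p)$ contains $\SL_2(\Z_p)$, and the image $\Gamma_M$ of $G_M$ is a normal subgroup of it. So $N=\Gamma_M\cap\SL_2(\Z_p)$ is a closed normal subgroup of $\SL_2(\Z_p)$ that contains $[\Gamma_M,\SL_2(\Z_p)]$. The group $\PSL_2(\F_p)$ is simple and has trivial centralizer in $\PGL_2(\F_p)$, so $N$ maps onto it. For $p\geq5$, no proper closed subgroup of $\SL_2(\Z_p)$ has this property \cite[IV.3.4]{Ser68}. Thus $N=\SL_2(\Z_p)$. As $G_M$ acts trivially on $W$, the lattice $T_p(J)$ is stable under $1+e_{12}$ and $1+e_{21}$. Hence $p\nmid[\Lambda':\Lambda]$, which proves $ii)$.

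The last assertion follows from $i)$, since an isogeny $\psi$ changes the Faltings height by at most $\frac12\log\deg\psi$ \cite{Fal83}.
\end{proof}

\subsection{A lower bound for the height}

We recall some facts from Arakelov theory. Let $C$ be a curve of genus $g\geq2$ with stable reduction over a number field $F$. For a place $w$ of $F$ above $p$, put $n_w=[F_w:\Q_p]/[F:\Q]$. Give the edge $e$ of the dual graph that corresponds to a node $xy=a$ the length $l(e)=\ord_p(a)$, where $\ord_p(p)=1$. Let $\delta_w$ be the total length of the graph, and let $\varepsilon_w$ be Zhang's invariant of it.

Three results will be combined. The first is the arithmetic Noether formula \cite[Theorem 6]{Fal84}. The second is Zhang's theorem \cite{Zha93} that $\varepsilon_w\geq0$, and that the normalized self-intersection of the dualizing sheaf is at least $\sum_w n_w\varepsilon_w\log p$. The third is Wilms's lower bound $-2g\log(2\pi^4)$ for the archimedean delta invariant \cite{Wil17}. Together they give
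\begin{equation}\label{noether}
12\,h(J(C))\geq\sum_w n_w(\delta_w+\varepsilon_w)\log p-cg\,,
\end{equation}
where $c$ is an absolute constant and every term of the sum is nonnegative.

Suppose that the graph at $w$ is a tree, and that the edge $e$ separates it into parts of genera $i_e\leq g-i_e$. Then \cite[\S4]{Zha10}
\begin{equation}\label{epsilon}
\delta_w+\varepsilon_w=\sum_e\frac{4i_e(g-i_e)}{g}\,l(e)\geq 2\sum_e i_e\,l(e)\,.
\end{equation}

\begin{prop}\label{lower}
Let $P$ be a finite set of admissible primes. Let $C/\Qbar$ be a curve of genus $g\geq2$ with an isogeny $J(C)\rightarrow E^g$ whose degree is divisible by no prime of $P$. Then
$$
12\,h(J(C))\geq\frac{g}{8[k_0:\Q]}\sum_{p\in P}(\log g-6\log p)-cg\,.
$$
\end{prop}

\begin{proof}
Choose $F\supseteq k_0$ as above, and let $p\in P$. The weights $n_w$ of the places above $\mathfrak p$ add up to at least $1/[k_0:\Q]$. So, by (\ref{noether}) and (\ref{epsilon}), it is enough to prove that at each such place the graph is a tree with
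\begin{equation}\label{goal}
l(e)\geq\frac12\quad\text{for all }e\,,\qquad\qquad\sum_ei_e\geq\frac g8\left(\frac{\log g}{\log p}-6\right).
\end{equation}
Embed $\Qbar$ in $\Qbar_p$ compatibly with $w$ and with the chosen embedding of $k_0$. Then $E$ becomes isomorphic to a standard curve $E'$. By Propositions~\ref{lubintate} and~\ref{tree}, the graph is a tree whose vertices have genus at most $p^2/2$ and valence at most $p^3+1\leq p^4$.

Over $\Qbar_p$ we may write $J(C)=E'^g/N$, with $N$ finite of order prime to $p$. The whole group $G_{\Q_{p^2}}$ acts by scalars on the prime-to-$p$ torsion of $E'$. So $N$ is defined over $\Q_{p^2}$, and Lemma~\ref{descent} gives a model of $C$ over $\Q_{p^2}$ whose Jacobian acquires good reduction over an extension of degree at most~$2$. By \cite{DM69}, this model has stable reduction over the same extension. Hence $l(e)\geq1/2$.

Choose a root of the tree such that each branch issuing from it has total genus at most $g/2$. One finds it by moving into a branch of genus greater than $g/2$ for as long as there is one. Then $i_e$ is the genus of the part beyond $e$, and
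$$
\sum_ei_e=\sum_Z\gamma(Z)\,\mathrm{dist}(Z)\,,
$$
where $\gamma(Z)$ is the genus of the component $Z$ and $\mathrm{dist}(Z)$ is the number of edges between $Z$ and the root. Put $t=\lfloor(\log g/\log p-2)/4\rfloor$. If $t\leq0$, the second inequality of (\ref{goal}) is trivial. Otherwise, at most $p^{4t}$ vertices lie at distance less than $t$, and their total genus is at most $p^{4t+2}/2\leq g/2$. Thus $\sum_ei_e\geq tg/2$, and (\ref{goal}) follows.
\end{proof}

\subsection{The genus of twisted curves}

Comparing the two bounds shows that, in large genus, the representation $\varrho$ of (\ref{tensor}) must involve the torsion of $E$ at supersingular primes.

\begin{teo}\label{entangled}
Let $P$ be a set of $769[k_0:\Q]$ admissible primes not dividing $6n$. There is a constant $g_1=g_1(E,d,P)$ with the following property. Suppose that $[k:k_0]\leq d$, and that $C/k$ is a curve of genus $g>g_1$ with $J(C)$ isogenous to $E^g$ over $\Qbar$. Then the field $M$ cut out by $\varrho$ contains $k(\mathbb PE[p])$ for some $p\in P$.
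\end{teo}

\begin{proof}
If $M$ contains none of these fields, then Proposition~\ref{lower} applies to the isogeny of Proposition~\ref{upper}. The two propositions give
$$
\frac{769}{8}\,g\log g-O(g)\leq12\,h(J(C))\leq96\,g\log g+O(g)\,,
$$
with constants depending only on $E$, $d$ and $P$. Since $769/8>96$, this bounds $g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{shaf}]
By Lemma~\ref{admissible}, we may choose $P$ as in Theorem~\ref{entangled} so that its members are greater than $d$, lie outside $S$, and lie below no prime of bad reduction of $E$. Suppose that $g>g_1$, and let $p\in P$ satisfy $k(\mathbb PE[p])\subseteq M$.

The Galois group of $k(\mathbb PE[p])/k$ contains $\PSL_2(\F_p)$. So the image of $\varrho$ is not solvable, and we are not in case $ii)$.

By the proof of Proposition~\ref{lubintate}, inertia acts on the $p$-torsion of a standard curve through the whole of $\F_{p^2}^*$. Quadratic twists do not change the action on lines, so the inertia group of $k_0$ at $\mathfrak p$ has image of order $p+1>d$ in $\PGL_2(\F_p)$. Therefore $M/k$ is ramified above $p$. If $J(C)$ had good reduction above $p$, inertia would act trivially on $V_\ell(E)$ and $V_\ell(J(C))$ for $\ell\neq p$, and hence on $\varrho$. So we are not in case $i)$ either.

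Finally, fix $k$. In each of the finitely many remaining dimensions, Faltings's theorem \cite{Fal83} leaves only finitely many principally polarized abelian varieties over $k$ with good reduction outside $S$. By Torelli's theorem, they are the Jacobians of finitely many curves over $k$.
\end{proof}

\end{document}
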